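# A short proof of the Schlemm–Stelzer theorem on quasi-likelihood estimation of multivariate CARMA processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlemm and Stelzer proved that the Gaussian quasi maximum likelihood estimator of an equidistantly sampled Lévy-driven state space (MCARMA) process is strongly consistent and asymptotically normal. We give a short, self-contained proof that uses no mixing theory, truncation, spectral factorization or third derivatives. It needs four moments instead of $4+\delta$, and a $C^2$ instead of a $C^3$ parametrization. A short supplement proves their discrete-time theorems, with two corrections to the printed hypotheses that we show are needed.

## 1. Introduction

**Previous results.** The main theorem of Schlemm and Stelzer [SS, Theorem 3.16] concludes a development of 32 numbered results. The innovations of the sampled process are uncorrelated but in general not martingale differences, so the martingale central limit theorem does not apply directly to the score. Following Francq and Zakoïan [FZ], Schlemm and Stelzer build a theory for strongly mixing processes. They then invoke the exponential mixing of MCARMA processes [MS]. They exclude aliasing by spectral factorization and realization theory.

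I know of no simpler proof in the later literature.

- Fasen and Kimmig [FK] treat misspecified models, using the lemmas of [SS]. Fasen-Hartmann and Scholz [FS] treat cointegrated models. Both assume $4+\delta$ moments and a $C^3$ parametrization.
- Fasen-Hartmann and Mayer [FM] need only four moments and obtain an explicit covariance, but for a different estimator, Whittle's. They take identifiability and the Kalman filter facts from [SS].
- Kallsen and Richert [KR] prove weak consistency and asymptotic normality for polynomial Markov models under ergodicity assumptions.
- The recent treatment of renewal sampling in [BFS] again uses mixing and truncation.

**What is new.** We prove the full theorem, under slightly weaker hypotheses, in Sections 3 and 4. No result of [SS] is used. The table shows what is replaced.

| Task | In [SS] | Here |
|---|---|---|
| Kalman filter and its smoothness | Quoted, including Riccati perturbation theory | Proved from one inequality (Lemma 1) |
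| Aliasing | Spectral factorization, minimality after sampling, uniqueness of realizations (3.5–3.13) | A function of a matrix is a polynomial in it (Lemma 2) |
| Convergence of the likelihood and its derivatives | Lemmas 2.6–2.8, 2.11, 2.15 and a third-derivative bound | One argument with the ergodic theorem (Step 3) |
| Normality of the score | Exponential mixing, Davydov's inequality, a mixing limit theorem, truncation (2.12–2.14, 2.16) | A shift of indices produces a martingale (Step 5) |

The individual devices are classical. The shift is the second-order decomposition of Phillips and Solo [PS]. Expanding in the i.i.d. state noise is also the approach of [FM]. Function-space ergodic theorems are used for quasi-likelihoods by Straumann and Mikosch [SM]. Completing the square in the Riccati equation is standard [AM]. The principal logarithm and the decomposition (10) below also appear in [SS].

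Besides textbook analysis and probability, the main proof uses two limit theorems.

**(E) Ergodic theorem** [K, §4.2]. If $(U_n)$ is stationary and ergodic in a separable Banach space and $E\|U_0\|<\infty$, then $T^{-1}\sum_{n=1}^TU_n\to EU_0$ in norm, almost surely. This follows from Birkhoff's theorem by approximating $U_0$ in $L^1$ by finitely valued functions of $U_0$.

**(M) Martingale central limit theorem** [B]. If $(m_n)$ is a stationary ergodic sequence of real, square-integrable martingale differences, then $T^{-1/2}\sum_{n=1}^Tm_n\Rightarrow\mathcal N(0,Em_0^2)$.

## 2. The theorem

We write $|\cdot|$ for the Euclidean or operator norm. Inequalities between symmetric matrices refer to quadratic forms. A matrix is *stable* if its eigenvalues have modulus less than one.

Fix $h>0$ and a compact set $\Theta\subset\mathbb R^r$. For each $\theta\in\Theta$, let $\Lambda_\theta$ be a centred two-sided Lévy process with finite covariance $\Sigma_\theta=\operatorname{Var}\Lambda_\theta(1)$. Given real matrices $A_\theta,B_\theta,C_\theta$, put

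$$X_\theta(t)=\int_{-\infty}^te^{A_\theta(t-s)}B_\theta\,d\Lambda_\theta(s)\in\mathbb R^N,\qquad Y_\theta(t)=C_\theta X_\theta(t)\in\mathbb R^d .$$

MCARMA processes are of this form. We usually suppress $\theta$. Together with this setting, the following are Assumptions C1–C7 of [SS].

**(H1)** $A,B,C,\Sigma$ are continuous in $\theta$. For every $\theta$, $\Sigma>0$ and $C$ has rank $d$. Also, $(A,B,C)$ is minimal: no triple with smaller $N$ has the same transfer function $C(z-A)^{-1}B$.

**(H2)** Every eigenvalue $\lambda$ of every $A_\theta$ satisfies $\operatorname{Re}\lambda<0$ and $|\operatorname{Im}\lambda|<\pi/h$.

**(H3)** Distinct parameters give distinct spectral densities of $Y_\theta$. Equivalently, they give distinct autocovariance functions $\gamma_\theta(t)=E\,Y_\theta(t)Y_\theta(0)^\top$, $t\in\mathbb R$.

We observe $Y_n=Y_{\theta_0}(nh)$ for $1\le n\le T$, where $\theta_0\in\Theta$. Put

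$$F=e^{hA},\qquad Q=\int_0^he^{As}B\Sigma B^\top e^{A^\top s}\,ds.$$

For $\Omega>0$ define

$$V=C\Omega C^\top,\quad K=F\Omega C^\top V^{-1},\quad G=F-KC,\quad \mathcal R(\Omega)=F\Omega F^\top+Q-KVK^\top. \tag{1}$$

For each $\theta$, take $\Omega$ to be the positive definite fixed point of $\mathcal R$. We show below that it exists, is unique, and makes $G$ stable. The steady-state Kalman filter is

$$\hat X_{n+1}=G\hat X_n+KY_n,\qquad \hat\varepsilon_n=Y_n-C\hat X_n,\qquad \hat X_1=x(\theta). \tag{2}$$

The initial value may be random. As in [SS, Lemmas 2.6 and 2.11], $x$ is almost surely bounded on $\Theta$. For asymptotic normality, it also has almost surely bounded first and second derivatives near $\theta_0$.

The stationary version of the filter is $\tilde X_n=\sum_{j\ge1}G^{j-1}KY_{n-j}$, with residuals $\varepsilon_n=Y_n-C\tilde X_n$. Define the following random functions of $\theta$:

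$$\ell_n=\log\det V+\varepsilon_n^\top V^{-1}\varepsilon_n,\qquad \mathcal L_T=\sum_{n=1}^T\ell_n .$$

Define $\hat{\mathcal L}_T$ in the same way, with $\hat\varepsilon_n$ in place of $\varepsilon_n$. The estimator $\hat\theta_T$ is any measurable minimizer of $\hat{\mathcal L}_T$ over $\Theta$.

For asymptotic normality we add two hypotheses.

**(H4)** $\theta_0$ is interior to $\Theta$, the maps $A,B,C,\Sigma$ are $C^2$ near $\theta_0$, and $E|\Lambda_{\theta_0}(1)|^4<\infty$.

**(H5)** For some $j_0$, the Jacobian of $\theta\mapsto(V,CK,CFK,\dots,CF^{j_0}K)$ at $\theta_0$ has rank $r$.

Hypothesis (H4) is weaker than C8–C10 of [SS], and (H5) is C11. Section 6 shows that a misprint in C11 does not affect this.

**Theorem 1.** *Assume (H1)–(H3).*

*(a) $\hat\theta_T\to\theta_0$ almost surely.*

*(b) If (H4) and (H5) also hold, then the limits*

$$I=\lim_{T\to\infty}T^{-1}\operatorname{Var}\nabla\mathcal L_T(\theta_0),\qquad J=\lim_{T\to\infty}T^{-1}\nabla^2\mathcal L_T(\theta_0)\quad\text{(a.s.)}$$

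*exist, $J$ is deterministic and positive definite, and*

$$\sqrt T(\hat\theta_T-\theta_0)\Rightarrow\mathcal N(0,J^{-1}IJ^{-1}).$$

## 3. Two matrix lemmas

**Lemma 1.** *Let $F$ be stable, let $C$ have rank $d$, and let $Q>0$. Then $\mathcal R$ has a unique positive definite fixed point $\Omega$, which is a $C^\infty$ function of $(F,C,Q)$. At this point $G$ is stable, $\Omega=G\Omega G^\top+Q$, and $G\Omega C^\top=0$.*

*Proof.* The last identity is immediate from (1). For any $\Omega>0$ and any $N\times d$ matrix $P$, completing the square gives

$$(F-PC)\Omega(F-PC)^\top+Q=\mathcal R(\Omega)+(P-K)V(P-K)^\top. \tag{3}$$

Taking $P=K$ yields $\mathcal R(\Omega)=G\Omega G^\top+Q$. Using this same $P$ in the identity for another matrix $\Omega'>0$ yields $\mathcal R(\Omega')\le G\Omega'G^\top+Q$. Hence

$$\mathcal R(\Omega')-\mathcal R(\Omega)\le G(\Omega'-\Omega)G^\top, \tag{4}$$

where $G$ belongs to $\Omega$.

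*Existence.* The map $\mathcal R$ is bounded below by $Q$, and it is monotone by (4). The matrix $\Gamma=\sum_{j\ge0}F^jQ(F^j)^\top$ satisfies $\mathcal R(\Gamma)\le F\Gamma F^\top+Q=\Gamma$. So its iterates decrease to a fixed point $\Omega\ge Q$.

*Stability.* At a fixed point, $G^\top v=\lambda v$ with $v\ne0$ implies $(1-|\lambda|^2)\,v^*\Omega v=v^*Qv>0$.

*Uniqueness.* For two fixed points, iterating (4) gives $\Omega'-\Omega\le G^n(\Omega'-\Omega)(G^n)^\top\to0$. Exchanging their roles gives $\Omega'=\Omega$.

*Smoothness.* Inequality (4) is an equality at $\Omega'=\Omega$, so both sides have the same derivative there. Thus $\Omega-\mathcal R(\Omega)$ has derivative $H\mapsto H-GHG^\top$ on symmetric matrices. This map is invertible because $G$ is stable. Apply the implicit function theorem and uniqueness. ∎

**Lemma 2.** *Let the eigenvalues of a square matrix $\mathcal A$ lie in the strip $|\operatorname{Im}z|<\pi/h$. If matrices $U,U'$ satisfy $Ue^{nh\mathcal A}U'=0$ for all integers $n\ge0$, then $Uf(\mathcal A)U'=0$ for every entire function $f$.*

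*Proof.* On the strip, $f(z)=g(e^{hz})$, where $g(w)=f(h^{-1}\operatorname{Log}w)$ is holomorphic off $(-\infty,0]$. Hence $f(\mathcal A)=g(e^{h\mathcal A})$. A holomorphic function of a matrix is a polynomial in that matrix, so $f(\mathcal A)$ is a linear combination of the $e^{nh\mathcal A}$. ∎

## 4. Proof of Theorem 1

The constants $c<\infty$ and $\rho\in(0,1)$ may increase from line to line.

### Step 1. Sampling

If $v^\top Qv=0$, then $v^\top e^{As}B=0$ on $[0,h]$, so $v$ is orthogonal to the columns of all $A^jB$, $j\ge0$. Restricting $(A,B,C)$ to the $A$-invariant span of these columns preserves the transfer function. By minimality this span is $\mathbb R^N$, so $v=0$.

Thus $Q>0$, and Lemma 1 applies for every $\theta$. In particular $V,K,G$ are continuous on $\Theta$, and under (H4) they are $C^2$ near $\theta_0$.

With all matrices evaluated at $\theta_0$, the state $X_n=X_{\theta_0}(nh)$ satisfies

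$$X_n=FX_{n-1}+\xi_n,\qquad \xi_n=\int_{(n-1)h}^{nh}e^{A(nh-s)}B\,d\Lambda(s).$$

The $\xi_n$ are i.i.d., centred, and have covariance $Q$. Under (H4) they have finite fourth moments. Indeed, integration by parts gives

$$\xi_1=B\Lambda(h)+\int_0^hAe^{A(h-s)}B\Lambda(s)\,ds,$$

and $\|\Lambda(s)\|_{L^4}\le\|\Lambda(\lceil h\rceil)\|_{L^4}<\infty$ on $[0,h]$ because $\Lambda$ is a martingale.

### Step 2. Innovations and identifiability

For every $\theta$, the filter recursion can be written as $\tilde X_{n+1}=F\tilde X_n+K\varepsilon_n$. Since $F$ is stable, iteration gives

$$Y_n=\sum_{j\ge0}\Psi_j(\theta)\,\varepsilon_{n-j}(\theta),\qquad \Psi_0=\mathrm{Id},\quad\Psi_j=CF^{j-1}K\ \ (j\ge1). \tag{5}$$

Put $\eta_n=\varepsilon_n(\theta_0)$ and $V_0=V(\theta_0)$. At $\theta_0$, the error $e_n=X_n-\tilde X_n$ satisfies $e_{n+1}=Ge_n+\xi_{n+1}$ and $\eta_n=Ce_n$. By Lemma 1, $\operatorname{Var}e_n=\sum_{j\ge0}G^jQ(G^j)^\top=\Omega$, and

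$$E\,\eta_{n+j}\eta_n^\top=CG^j\Omega C^\top=\begin{cases}V_0,&j=0,\\0,&j\ge1.\end{cases}$$

So $(\eta_n)$ is white noise with nonsingular covariance. By (5), $\eta_n$ is uncorrelated with $Y_{n-1},Y_{n-2},\dots$, and at $\theta=\theta_0$ we have

$$\gamma_\theta(nh)=\sum_{j\ge0}\Psi_{j+n}V\Psi_j^\top,\qquad n\ge0. \tag{6}$$

Any parameter can play the role of $\theta_0$ in this calculation, so (6) holds for all $\theta$.

We claim:

$(*)$ *If $V$ and all the $\Psi_j$ take the same values at $\theta$ and $\theta_0$, then $\theta=\theta_0$.*

For $t\ge0$, the vector $X_\theta(t)-e^{At}X_\theta(0)$ is independent of $X_\theta(0)$. Hence $\gamma_\theta(t)=Ce^{At}\operatorname{Var}(X_\theta(0))C^\top$. It follows that $\gamma_\theta(t)-\gamma_{\theta_0}(t)$ has the form $Ue^{t\mathcal A}U'$, with $\mathcal A=\operatorname{diag}(A_\theta,A_{\theta_0})$.

By (6), this difference vanishes at $t=0,h,2h,\dots$. By Lemma 2 it vanishes for all $t\ge0$, and by transposition for all $t$. Now (H3) proves $(*)$.

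### Step 3. Convergence of the likelihood

We treat two cases together. For (a), take $D=\Theta$ and $k=0$. For (b), take $D$ to be a small closed ball around $\theta_0$ and $k=2$. For matrix-valued functions on $D$, use the submultiplicative norm

$$\|f\|=\sum_{|\alpha|\le k}\frac1{\alpha!}\sup_D|\partial^\alpha f|.$$

By compactness, all eigenvalues of $F$ and $G$ lie strictly inside a fixed circle $|z|=\rho<1$. Cauchy's formula $G^j=\frac1{2\pi i}\oint_{|z|=\rho}z^j(z-G)^{-1}dz$ gives $\|G^j\|\le c\rho^j$. Likewise $\|F^j\|\le c\rho^j$. Substituting $Y_n=\sum_{j\ge0}C_{\theta_0}F_{\theta_0}^j\xi_{n-j}$ into the filter, we obtain deterministic functions $b_j$ on $D$ such that

$$\varepsilon_n=Y_n-\sum_{j\ge1}CG^{j-1}KY_{n-j}=\sum_{j\ge0}b_j\,\xi_{n-j},\qquad\|b_j\|\le c\rho^j. \tag{7}$$

Thus $E\|\varepsilon_0\|^2<\infty$, and $(\ell_n)$ is a stationary, ergodic, integrable sequence in the separable Banach space $C^k(D)$. By (E),

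$$\|T^{-1}\mathcal L_T-M\|\to0\quad\text{a.s.},\qquad M=E\ell_0\in C^k(D). \tag{8}$$

The expectation is taken in $C^k(D)$, so it commutes with derivatives of order at most $k$.

Next, $\hat\varepsilon_n-\varepsilon_n=CG^{n-1}(\tilde X_1-x)$ has norm at most $\kappa\rho^n$, where $\kappa$ is almost surely finite. Since $\sum_n\rho^nE\|\varepsilon_n\|<\infty$,

$$\sup_T\|\hat{\mathcal L}_T-\mathcal L_T\|\le\|V^{-1}\|\sum_{n\ge1}\kappa\rho^n\bigl(2\|\varepsilon_n\|+\kappa\bigr)<\infty\quad\text{a.s.} \tag{9}$$

### Step 4. The minimum of $M$

The difference $\Delta=\varepsilon_0(\theta)-\eta_0$ is a linear function of $Y_{-1},Y_{-2},\dots$, so it is uncorrelated with $\eta_0$. Let $\mu_1,\dots,\mu_d>0$ be the eigenvalues of $V_0^{1/2}V^{-1}V_0^{1/2}$. Then

$$M(\theta)-M(\theta_0)=\sum_{i=1}^d(\mu_i-1-\log\mu_i)+E\,\Delta^\top V^{-1}\Delta\ \ge0. \tag{10}$$

Equality forces $V=V_0$ and, by stationarity, $\varepsilon_n(\theta)=\eta_n$ almost surely for all $n$. Then (5) gives $\sum_j(\Psi_j(\theta)-\Psi_j(\theta_0))\eta_{n-j}=0$. Since $\eta$ is white noise with $V_0>0$, every coefficient vanishes. So $\theta=\theta_0$ by $(*)$.

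Thus the continuous function $M$ has the unique minimizer $\theta_0$ on the compact set $\Theta$. By (8) and (9), $T^{-1}\hat{\mathcal L}_T\to M$ uniformly, almost surely. Hence every limit point of $(\hat\theta_T)$ minimizes $M$. **This proves (a).**

Now assume (H4) and (H5). By (8), the limit $J$ exists and equals $\nabla^2M(\theta_0)$. Fix $u\in\mathbb R^r$, and let a dot denote the derivative at $\theta_0$ in direction $u$.

Put $\theta=\theta_0+tu$ in (10), divide by $t^2/2$, and let $t\to0$. Since $\mu-1-\log\mu\sim(\mu-1)^2/2$ as $\mu\to1$, we get

$$u^\top Ju=\operatorname{tr}\bigl[(V_0^{-1/2}\dot VV_0^{-1/2})^2\bigr]+2E\,\dot\varepsilon_0^\top V_0^{-1}\dot\varepsilon_0 .$$

If this is zero, then $\dot V=0$ and $\dot\varepsilon_n=0$ almost surely for all $n$. The series (5) converges in $C^2(D)$, and differentiating it gives $\sum_j\dot\Psi_j\eta_{n-j}=0$. So all $\dot\Psi_j$ vanish, and (H5) gives $u=0$. Hence $J>0$.

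### Step 5. The score

We have $E\dot\ell_n=\dot M=0$, because $\theta_0$ is an interior minimum. Let $a_{ij}$ be the derivative of $b_i^\top V^{-1}b_j$ at $\theta_0$ in direction $u$. By (7),

$$\dot\ell_n=\sum_{i,j\ge0}q_{ij}(n),\qquad q_{ij}(n)=\xi_{n-i}^\top a_{ij}\xi_{n-j}-E\,\xi_{n-i}^\top a_{ij}\xi_{n-j}. \tag{11}$$

Since $\xi_0\in L^4$, we have $\|q_{ij}(n)\|_{L^2}\le c\rho^{i+j}$. Shift each term in time until its most recent noise variable is $\xi_n$:

$$m_n=\sum_{i,j\ge0}q_{ij}\bigl(n+\min(i,j)\bigr).$$

A shifted term with $i=j$ is a centred function of $\xi_n$. A shifted term with $i\ne j$ is bilinear in $\xi_n$ and the earlier variable $\xi_{n-|i-j|}$. In both cases its conditional mean given $\xi_{n-1},\xi_{n-2},\dots$ is zero. So $(m_n)$ is a stationary ergodic sequence of square-integrable martingale differences.

Shifting a sum of consecutive terms by $p$ places adds at most $p$ terms and removes at most $p$. Therefore

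$$\sup_T\Bigl\|\sum_{n=1}^T(\dot\ell_n-m_n)\Bigr\|_{L^2}\le 2c\sum_{i,j\ge0}\min(i,j)\rho^{i+j}<\infty .$$

It follows that $T^{-1/2}\sum_{n=1}^T\dot\ell_n$ has variance tending to $Em_0^2$. By (M), it converges in law to $\mathcal N(0,Em_0^2)$. Since $u$ is arbitrary, the limit $I$ exists and satisfies $u^\top Iu=Em_0^2$. By the Cramér–Wold device,

$$T^{-1/2}\nabla\mathcal L_T(\theta_0)\Rightarrow\mathcal N(0,I).$$

### Step 6. Conclusion

Almost surely, $\hat\theta_T$ is eventually interior to the ball $D$, and then $\nabla\hat{\mathcal L}_T(\hat\theta_T)=0$. By (9), $\nabla\mathcal L_T(\hat\theta_T)=O(1)$. Thus

$$T^{-1/2}\nabla\mathcal L_T(\theta_0)+J_T\sqrt T(\hat\theta_T-\theta_0)\to0\quad\text{a.s.},$$

where

$$J_T=\int_0^1T^{-1}\nabla^2\mathcal L_T\bigl(\theta_0+t(\hat\theta_T-\theta_0)\bigr)\,dt .$$

By (8) and (a), $J_T\to J>0$ almost surely. Step 5 and Slutsky's lemma **prove (b).** ∎

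**Remark.** Step 5 also evaluates $I$. Put $\beta_l=\sum_{i\ge0}a_{i,i+l}$. Since $a_{ji}=a_{ij}^\top$,

$$m_0=\bigl(\xi_0^\top\beta_0\xi_0-\operatorname{tr}(\beta_0Q)\bigr)+2\sum_{l\ge1}\xi_0^\top\beta_l\xi_{-l}.$$

These terms are orthogonal, so

$$u^\top Iu=\operatorname{Var}(\xi_0^\top\beta_0\xi_0)+4\sum_{l\ge1}\operatorname{tr}(\beta_lQ\beta_l^\top Q).$$

## 5. The discrete-time theorems

This section is not needed for Theorem 1. It shows that the same proof also covers Theorems 2.4 and 2.5 of [SS], with the two corrections explained in Section 6.

For $\theta$ in a compact set $\Theta$, consider the stationary model

$$X_{n+1}=FX_n+Z_n,\qquad Y_n=CX_n+W_n .$$

The noise $(Z_n,W_n)$ is strictly stationary, centred and serially uncorrelated, with $Q=\operatorname{Var}Z_0$, $S=\operatorname{Var}W_0$ and $R=EZ_0W_0^\top$. In (1), now set

$$V=C\Omega C^\top+S,\qquad K=(F\Omega C^\top+R)V^{-1}.$$

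Keep the formulas for $G$, $\mathcal R$ and the estimator, and the conditions on the initial value. The observed process $Y$ corresponds to $\theta_0$. Let $\alpha(n)$ be its strong mixing coefficients.

**Theorem 2.** *Assume the following.*

- *$F,C,Q,R,S$ are continuous in $\theta$, and the noise at $\theta_0$ is ergodic.*
- *For every $\theta$, $F$ is stable, and $\Omega$ is a symmetric fixed point of $\mathcal R$ with $V>0$ and $G$ stable.*
- *The sequence $(V,CK,CGK,CG^2K,\dots)$ at each $\theta\ne\theta_0$ differs from its value at $\theta_0$.*

*Then $\hat\theta_T\to\theta_0$ almost surely. Suppose also that $\theta_0$ is interior, that $F,C,Q,R,S$ are $C^2$ near $\theta_0$, that (H5) holds, and that for some $\delta>0$*

$$E|Y_0|^{4+2\delta}<\infty,\qquad\sum_n\alpha(n)^{\delta/(2+\delta)}<\infty .$$

*Then the conclusions of Theorem 1(b) hold.*

We use two classical facts about a centred stationary real sequence $(U_n)$ in $L^{2+\delta}$ with mixing coefficients $\alpha_U$.

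- Davydov [D]: $|EU_0U_n|\le12\,\alpha_U(n)^{\delta/(2+\delta)}\|U_0\|_{L^{2+\delta}}^2$.
- Ibragimov [I, Theorem 1.7]: if $\sum_n\alpha_U(n)^{\delta/(2+\delta)}<\infty$, then the variance of $T^{-1/2}\sum_{n=1}^TU_n$ has a finite limit $\sigma^2\ge0$, and its law converges to $\mathcal N(0,\sigma^2)$.

*Proof.* Identity (3) holds with $Q$ on the left replaced by $Q-PR^\top-RP^\top+PSP^\top$, which is $\operatorname{Var}(Z_0-PW_0)$. So (4) holds for symmetric $\Omega,\Omega'$ whose matrices $V$ are positive definite. The uniqueness and smoothness arguments of Lemma 1 then apply to fixed points with $V>0$ and $G$ stable, since these are open conditions.

At $\theta_0$ we now have $e_{n+1}=Ge_n+Z_n-KW_n$ and $\eta_n=Ce_n+W_n$. Hence $\operatorname{Var}e_n=\Omega$, $\operatorname{Var}\eta_n=V_0$, and

$$E\,\eta_{n+j}\eta_n^\top=CG^{j-1}(G\Omega C^\top+R-KS)=0,\qquad j\ge1 .$$

Equation (5) is unchanged. The power series $\sum_j\Psi_jz^j$ and $\mathrm{Id}-\sum_{j\ge1}CG^{j-1}Kz^j$ are mutually inverse, because $F=G+KC$. So $(*)$ is exactly the third hypothesis. Steps 3, 4 and 6 now apply unchanged, with the ergodic sequence $Y$ serving as $\xi$ in (7).

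It remains to replace Step 5. Expansion (11) holds with $\xi=Y$, and $\|q_{ij}(0)\|_{L^{2+\delta}}\le c\rho^{i+j}$. At lag $n>|i-j|$, the mixing coefficient of $q_{ij}$ is at most $\alpha(n-|i-j|)$. Davydov's inequality gives

$$\sup_T\Bigl\|T^{-1/2}\sum_{n=1}^Tq_{ij}(n)\Bigr\|_{L^2}\le c\rho^{i+j}\sqrt{1+|i-j|}.$$

This bound is summable over $i,j$. Hence $\zeta_T=T^{-1/2}\sum_{n=1}^T\dot\ell_n$ is the $L^2$ limit, uniformly in $T$, of the sums $\zeta_T^{(p)}$ that retain only the terms with $i,j\le p$.

By Ibragimov's theorem, $\|\zeta_T^{(p)}\|_{L^2}\to\sigma_p$ and $Ee^{it\zeta_T^{(p)}}\to e^{-t^2\sigma_p^2/2}$ as $T\to\infty$. Uniformity allows us to interchange the limits in $p$ and $T$. So $\sigma_p$ has a finite limit $\sigma$, $\operatorname{Var}\zeta_T\to\sigma^2$, and $\zeta_T\Rightarrow\mathcal N(0,\sigma^2)$. The Cramér–Wold device completes the step. ∎

## 6. The hypotheses as printed in [SS]

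**The rank condition.** Assumption C11 is printed with $Ce^{hA^j}K$ in place of $CF^jK$. This is evidently a misprint, since [SS] uses C11 as a reformulation of their D10, which is (H5). Theorem 1 covers the printed version too, because it implies (H5).

Indeed, suppose (H5) fails. The kernels of the Jacobians decrease with $j_0$, so some $u\neq0$ gives $\dot V=0$ and $(Ce^{nhA}K)^{\boldsymbol\cdot}=0$ for all $n\ge0$. For entire $f$, termwise differentiation gives

$$(Cf(A)K)^{\boldsymbol\cdot}=\begin{pmatrix}C&\dot C\end{pmatrix}f\!\begin{pmatrix}A&\dot A\\0&A\end{pmatrix}\begin{pmatrix}\dot K\\K\end{pmatrix}.$$

By Lemma 2 this vanishes for every $f(z)=e^{hz^j}$. So the printed condition fails as well.

The remaining two points concern only the discrete-time theorems.

**Stability of $G$.** Proposition 2.1 of [SS] asserts that $G$ is stable whenever $F$ is stable and $Q>0$ or $S>0$. This can fail when $R\ne0$, and consistency can fail with it.

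Take $\Theta=\{0,1\}$, $F=0$, $C=1$ and $Z_n=-\theta W_n$, with $W_n$ i.i.d. standard normal. Then $\Omega=0$, $V=1$, $K=-\theta$ and $G=\theta$. Assumptions D1–D5 of [SS] hold. With $\theta_0=1$ and $x=0$,

$$\hat\varepsilon_n(0)=W_n-W_{n-1},\qquad\hat\varepsilon_n(1)=W_n-W_0 .$$

So $T^{-1}\hat{\mathcal L}_T(0)\to2$ and $T^{-1}\hat{\mathcal L}_T(1)\to1+W_0^2$. On the event $|W_0|>1$, the estimator converges to the wrong value. This is why Theorem 2 assumes stability explicitly.

**The moment exponent.** Assumptions D8 and D9 of [SS] pair $4+\delta$ moments with the mixing exponent $\delta/(2+\delta)$. The proof of their Lemma 2.13 uses $4+2\delta$ moments, as we do. The distinction is immaterial under exponential mixing, but in general the printed pairing is insufficient.

Let $\pi_{k,n}$, for $k\ge1$ and $n\in\mathbb Z$, be independent Poisson variables with means $2^{-14k}$. Put

$$U_n=\sum_{k\ge1}8^k\sum_{0\le i<16^k}\pi_{k,n-i},\qquad Y_n=\pm\sqrt{U_n/EU_0},$$

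with independent fair signs. The first three cumulants of $U_0$ are finite, the third being $\sum_k2^{-k}$. So $EY_0^6<\infty$.

The Poisson variables that influence both $(U_j)_{j\le0}$ and $(U_j)_{j\ge n}$ all vanish outside an event of probability at most $\sum_{16^k>n}2^{-10k}=O(n^{-5/2})$. Setting them to zero makes the two families independent. Hence $\alpha(n)=O(n^{-5/2})$, and D8 and D9 hold with $\delta=2$.

Now take $F=C=0$, $Z_n=0$, $W_n=\sqrt\theta\,Y_n$, $\Theta=[1/2,2]$ and $\theta_0=1$. Then $V=\theta$, all the other assumptions of [SS, Theorem 2.5] hold, and the score is $\sum_{n=1}^T(1-U_n/EU_0)$. The covariances of $U$ are nonnegative, and

$$\sum_{n\in\mathbb Z}\operatorname{Cov}(U_0,U_n)=\sum_{k\ge1}8^{2k}16^{2k}2^{-14k}=\infty .$$

So the limit defining $I$ is infinite.
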